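\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sy}{\mathcal{S}}
\newcommand{\pb}{\mathcal{P}}
\newcommand{\gb}{\mathcal{G}_{0}}
\newcommand{\hb}{\mathcal{H}}
\newcommand{\cas}{\mathcal{C}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\lie}{\mathfrak{L}}
\newcommand{\ih}{\epsilon}
\newcommand{\pr}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}

\begin{document}
\title{Graded Star Products Determine Cartan Connections}
\author{Claude}
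\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the sheaf of symmetric tensors on a compact complex manifold admits a graded star product of minimal differential order if and only if the manifold admits a holomorphic Cartan connection modelled on a compact Hermitian symmetric space. No symmetry and no K\"ahler metric are assumed. The model and the connection are both extracted from the first two terms of the product. This is a converse to the construction of star products from projective structures by D.~Fox. It follows that a rationally connected manifold has such a product only if it is Hermitian symmetric, and a Calabi--Yau manifold only if it is covered by a torus. A projective manifold of general type has a graded star product, of any differential order, exactly when it is a quotient of a bounded symmetric domain. The proof combines Luna's slice theorem, two obstructions of Groenewold type, and curved Casimir operators.
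\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify the geometric structure encoded by a graded star product on a cotangent bundle. In \cite{Fox}, D.~Fox attached such products to curved projective structures. He suggested that other parabolic geometries should give similar ones, and that the products might lead to an algebraic generalization of the notion of projective structure. On a smooth manifold every affine connection yields a star product, so existence alone carries no information. On a compact complex manifold there are usually no holomorphic connections, and it makes sense to ask how much geometry a star product requires. The answer found here is that it requires exactly a $|1|$-graded parabolic geometry.

The main theorems are stated in this section, after the necessary definitions.

Let $X$ be a complex manifold and let $\sy = \oplus_{k \geq 0}\sy_{k}$, where $\sy_{k}$ is the sheaf of holomorphic sections of $S^{k}(TX)$. Sections of $\sy$ are fiberwise polynomial functions on $T^{\ast}X$, so $\sy$ is a sheaf of Poisson algebras. A \textbf{graded star product} is an associative $\C[[\ih]]$-bilinear multiplication on $\sy[[\ih]]$, with unit $1$, of the form
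\begin{align*}
a \star c = ac + \sum_{r \geq 1}\ih^{r}B_{r}(a, c), \qquad B_{1}(a, c) - B_{1}(c, a) = \{a, c\},
\end{align*}
where each $B_{r}:\sy_{k}\times \sy_{l} \to \sy_{k+l-r}$ is a holomorphic bidifferential operator. It is \textbf{symmetric} if $B_{r}(c, a) = (-1)^{r}B_{r}(a, c)$. It is \textbf{minimal} if $B_{r}$ has total order at most $r$, meaning that each of its terms involves at most $r$ derivatives of the tensors $a$ and $c$ together. These are the graded differential star products of \cite{Fox}, with the order counted in both arguments jointly. They include the products constructed there and those defined by an affine connection. A star product \textbf{modulo $\ih^{3}$} consists of $B_{1}$ and $B_{2}$ only, subject to the same conditions modulo $\ih^{3}$.

An \textbf{AHS structure} (almost Hermitian symmetric structure) on $X$ is a holomorphic Cartan connection modelled on a compact Hermitian symmetric space $G/P$. The model may be reducible, $G$ may be disconnected, and no condition is placed on the curvature. Projective, conformal, and almost Grassmannian structures are examples.

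\begin{theorem}\label{main}
For a compact connected complex manifold, $X$, the following are equivalent.
\begin{enumerate}
\item $X$ admits a minimal graded star product modulo $\ih^{3}$.
\item $X$ admits a symmetric minimal graded star product.
\item $X$ admits an AHS structure.
\end{enumerate}
\end{theorem}

The passage from geometry to quantization has been studied extensively. The one-dimensional case is in \cite{CMZ}, the flat projective and conformal cases are in \cite{LO}, \cite{DLO}, and \cite{DEO}, and the curved projective case is in \cite{Bordemann} and \cite{Fox}. F.~Boniver and P.~Mathonet, \cite{BM1}, \cite{BM2}, singled out the $|1|$-graded Lie algebras by a maximality property and treated flat models. A.~\v{C}ap and J.~\v{S}ilhan, \cite{CSil}, constructed quantization maps for curved AHS structures, and the implication (3)$\Rightarrow$(2) is their construction together with a count of derivatives.

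The new implication is (1)$\Rightarrow$(3). Its nearest antecedent is the theorem that a natural star product on a symplectic manifold determines a symplectic connection; see \cite{GR}. That theorem does not apply here, because the $B_{r}$ need not be differential in the fiber variables. Indeed its conclusion fails on projective space.

The principal symbols of $B_{1}$ and $B_{2}$ on $\sy_{k}\times \sy_{l}$, for $k + l \leq 3$, form a tensor field on $X$. The product has \textbf{constant type} if every $GL(n)$-invariant polynomial in this tensor is a constant function. On a compact connected complex manifold this is automatic, so (1)$\Rightarrow$(3) is contained in the next theorem. All the definitions make sense for real smooth manifolds, an AHS structure then being a Cartan connection for a real $|1|$-graded semisimple Lie algebra.

\begin{theorem}\label{local}
Let $X$ be a connected complex or smooth manifold with a minimal graded star product modulo $\ih^{3}$ of constant type. Then $X$ has a normal AHS structure which is preserved by every local automorphism of the product.
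\end{theorem}

Constant type does not mean that the symbol stays in a single $GL(n)$-orbit. The orbit may vary from point to point, and the product need not have any local symmetries. The proof compares the symbol with a point, $b$, of the unique closed orbit having the same invariants. Luna's slice theorem reduces the frame bundle to the stabilizer of $b$. (The use of closed orbits in the study of holomorphic tensors goes back to F.~Bogomolov, \cite{Bogomolov}.) Associativity forces the quadratic vector fields preserving $b$ to lie in a $|1|$-graded semisimple Lie algebra, and this determines the model. The lower order coefficients of the product then give linear equations for the Cartan connection. The difference between the symbol and $b$ perturbs these equations, but it lies in a null cone and so cannot change their determinants.

\begin{theorem}\label{unif}
Let $X$ be a compact connected K\"ahler manifold.
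\begin{enumerate}
\item If $X$ is rationally connected, it admits a minimal graded star product if and only if it is a compact Hermitian symmetric space.
\item If $c_{1}(X) = 0$ in real cohomology, it admits a minimal graded star product if and only if it is finitely covered by a torus.
\item If $X$ is projective of general type, it admits a graded star product, minimal or not, if and only if its universal cover is a bounded symmetric domain.
\end{enumerate}
\end{theorem}

Given Theorem \ref{main}, these statements follow by known arguments about holomorphic geometric structures, due to S.~Kobayashi and T.~Ochiai, \cite{KO}, and to I.~Biswas and B.~McKay, \cite{BMc}. In particular the manifold of full flags in $\C^{3}$ has no minimal star product. Hence the construction of \cite{Fox} cannot be extended to all parabolic geometries while keeping the bound on total order. Outside the case of general type, nothing is asserted here about products which violate that bound.

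\section{Review of AHS Structures}\label{review}

General references for this section are \cite{KN} and \cite{CSl}. Except where the smooth case is mentioned, all objects are holomorphic.

Let $V = \C^{n}$, identified with the constant vector fields on $V$. A vector field on $V$ has \textbf{weight} $j$ if its coefficients are homogeneous polynomials of degree $j+1$. If $\mathfrak{a}$ is a space of fields of weight $j$, its \textbf{prolongation} $\mathfrak{a}^{(1)}$ consists of the fields $\Gamma$ of weight $j+1$ with $[V, \Gamma] \subset \mathfrak{a}$.

An \textbf{AHS algebra} is a semisimple Lie algebra of vector fields of the form $\g = V \oplus \g_{0}\oplus \g_{1}$, with $\g_{j}$ of weight $j$. Its simple ideals $\g^{i}$ correspond to a decomposition $V = \oplus V_{i}$. The ideal $\g^{i}$ is \textbf{projective} if $\g^{i}_{0} = \mathfrak{gl}(V_{i})$, in which case $\g^{i} = \mathfrak{sl}(V_{i}\oplus \C)$. The trace identifies $\g_{1} \subset S^{2}V^{\ast}\otimes V$ with $V^{\ast}$. Let $G_{0}$ be the normalizer of $\g$ in $GL(V)$, let $P = G_{0}\ltimes \exp \g_{1}$, and let $G$ be generated by $G_{0}$ and the inner automorphisms of $\g$. The spaces $G/P$ are the compact Hermitian symmetric spaces.

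\begin{theorem}[\'E.~Cartan; S.~Kobayashi and T.~Nagano, \cite{KN}]\label{kn}
\
\begin{enumerate}
\item Let $\fl \subset \mathfrak{gl}(W)$ act irreducibly and let $\kk$ be an irreducible submodule of $\fl^{(1)}$. Either $W \oplus \fl \oplus \kk$ is a simple AHS algebra, or $\kk$ is $\mathfrak{sl}(W)^{(1)}$ or $\mathfrak{sp}(W)^{(1)}$. In every case $[[W, \kk], \kk] = \kk$.
\item For an AHS algebra, $\g_{0}^{(1)} = \g_{1}\oplus U_{1}$ and $\g_{1}^{(1)} = U_{2}$. Here $U_{1}$ is the sum of the spaces $\mathfrak{sl}(V_{i})^{(1)}$ over the projective ideals with $\dim V_{i} \geq 2$, and $U_{2}$ is spanned by the fields $y_{i}^{3}\pr_{y_{i}}$ on the $V_{i}$ of dimension one.
\end{enumerate}
\end{theorem}

Note that, for $\dim W \geq 2$, both $\mathfrak{sl}(W)^{(1)}$ and $\mathfrak{sp}(W)^{(1)}$ contain $y^{2}\pr_{x}$ for suitable distinct linear coordinates $x$ and $y$.

An AHS structure is a principal $P$-bundle $\pb \to X$ with a $\g$-valued Cartan connection $\om$. It induces a $G_{0}$-structure $\gb = \pb/\exp\g_{1}$. Locally $\pb = \gb \times_{G_{0}}P$, and the restriction of $\om$ to $\gb$ is $\theta + A + \varrho$. Here $\theta$ is the soldering form, $A$ is a principal connection, and $\varrho$ is a tensor of type $V^{\ast}\otimes \g_{1}$. The structure is \textbf{normal} if its curvature is annihilated by Kostant's codifferential $\pr^{\ast}$. A representation and its associated bundle will be denoted by the same letter, and $U_{m}$ is embedded in $V^{\ast}\otimes \g_{m-1}$ by the bracket.

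\begin{lemma}\label{freedom}
Fix a $G_{0}$-structure $\gb$. Normal AHS structures inducing $\gb$ exist locally, and have no nontrivial automorphisms over the identity of $\gb$. If $\om$ is one of them, any other is locally isomorphic over $\gb$ to $\om + q_{1} + q_{2}$, with $q_{1}$ a section of $U_{1}$ and $q_{2}$ a section of $V^{\ast}\otimes \g_{1}$. Every $q_{1}$ occurs. When $q_{1} = 0$, the $q_{2}$ which occur are exactly the sections of $U_{2}$.
\end{lemma}

\begin{proof}
Normality concerns the components of the curvature in $V$ and in $\g_{0}$. Adding $q$ to $A$ changes the first by the Spencer differential $\pr q$, and adding $q$ to $\varrho$ changes the second by $\pr q$. By Kostant's Hodge decomposition, \cite[\S 3.3]{CSl}, $\pr^{\ast}\pr$ has the same image as $\pr^{\ast}$ and the same kernel as $\pr$. Hence $A$ can be normalized uniquely up to $\g_{0}^{(1)}$, and then $\varrho$ uniquely up to $\g_{1}^{(1)}$. The gauge transformations over $\gb$ are given by sections $\ga$ of $\g_{1}$, and such a transformation adds $[\theta, \ga]$ to $A$. Now apply Theorem \ref{kn}(2).
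\end{proof}

A point $u \in \pb$ determines a \textbf{normal chart} $e_{u}$. It sends a small $v \in V$ to the projection to $X$ of the image of $u$ under the time one flow of $\om^{-1}(v)$.

\begin{lemma}\label{charts}
Let $m \in \{1, 2\}$.
\begin{enumerate}
\item The weight $m$ Taylor term of $e_{u}^{-1}\circ e_{u\exp \ga}$ is a polynomial of degree at most $m$ in $\ga \in \g_{1}$. Its part of degree $m$ is the weight $m$ term of the time one flow of $\ga$.
\item Replace $\om$ by $\om + q_{1} + q_{2}$ as in Lemma \ref{freedom}, with $q_{1} = 0$ if $m = 2$. Then $e_{u}$ is replaced by $e_{u}\circ(\mathrm{id} + \kappa_{m}q_{m} + \dots)$, where $\kappa_{m}$ is a nonzero constant and the omitted terms have weight greater than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write an integral curve of $\om^{-1}(v)$ as $u_{0}(t)\exp\ga(t)$ with $u_{0}(t) \in \gb$. Its equations are
\begin{align*}
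\theta(\dot{u}_{0}) = v, \qquad A(\dot{u}_{0}) = [\ga, v], \qquad \dot{\ga} = \tfrac{1}{2}[\ga, [\ga, v]] - \varrho(\dot{u}_{0}).
\end{align*}
So the derivative of order $m+1$ of the projected curve at $t = 0$ has degree at most $m$ in $\ga(0)$, and its part of degree $m$ involves only the bracket of $\g$. That part may be computed on $G/P$, which gives (1). The same equations show that $q_{1}$ changes the second derivative by $-[q_{1}(v), v]$. They also show that $q_{2}$ leaves the second derivative alone and changes the third by $-[[q_{2}(v), v], v]$. This gives (2).
\end{proof}

Choose positive roots of $\g$ which include the weights of $V$. Since $V$ is abelian, a highest weight vector for $\g_{0}$ in $S^{k}V$ is a highest weight vector for $\g$ in $S^{k}\g$. In particular its weight is dominant for $\g$.

Sections of the bundle associated to a $P$-module $E$ are equivariant functions $s:\pb \to E$. The \textbf{curved Casimir operator} of $\g^{i}$ is $\cas_{i} = \sum \om^{-1}(Y_{a})\om^{-1}(Y^{a})$, summed over bases of $\g^{i}$ dual for the Killing form. By the computation of A.~\v{C}ap and V.~Sou\v{c}ek, \cite[\S\S 3.3--3.4]{CSo}, applied to the ideal $\g^{i}$,
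\begin{align}\label{casimir}
\cas_{i}s = c_{i}s - 2\sum_{a}Z^{a}\cdot\left(\om^{-1}(v_{a})s\right).
\end{align}
Here $v_{a}$ and $Z^{a}$ are dual bases of $V_{i}$ and $\g_{1}^{i}$. The endomorphism $c_{i}$ acts on an irreducible $\g_{0}$-submodule of $E$ of highest weight $\mu$ by the scalar $\langle \mu, \mu + 2\rho\rangle$ computed in $\g^{i}$, where $\rho$ is half the sum of the positive roots.

\section{Symmetries of Translation Invariant Star Products}\label{symsection}

Consider pairs $(B_{1}, B_{2})$ of bidifferential operators on $V$, where $B_{r}$ has total order at most $r$ and maps $\sy_{k}\times \sy_{l}$ to $\sy_{k+l-r}$ for $k + l \leq 3$. Assign \textbf{weight} $p + r - j$ to a term of $B_{r}$ which has $j$ derivatives and a coefficient homogeneous of degree $p$. The pairs of weight $m \geq 0$ form a finite-dimensional $GL(V)$-module $\B_{m}$. The Lie derivative $\lie_{\Gamma}$ along a field of weight $j$ maps $\B_{m}$ to $\B_{m+j}$.

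Call $b = (b_{1}, b_{2}) \in \B_{0}$ a \textbf{model product} if it satisfies the axioms of a star product modulo $\ih^{3}$ on arguments whose degrees sum to at most three. The model products form a closed $GL(V)$-invariant subvariety of $\B_{0}$. Fix one, and let $\s_{j}$ be the space of fields $\Gamma$ of weight $j$ with $\lie_{\Gamma}b = 0$. Then $\s = \oplus \s_{j}$ is a graded Lie algebra with $\s_{-1} = V$.

The following lemma is an obstruction in the spirit of H.~Groenewold's, \cite{Groenewold}. It is the only place in the proof of Theorem \ref{local} where associativity is used.

\begin{lemma}\label{nogo}
If $x$ and $y$ are distinct members of a system of linear coordinates, then $y^{2}\pr_{x} \notin \s$. For any member $y$ of such a system, $y^{3}\pr_{y}\notin \s$.
\end{lemma}

\begin{proof}
Let $z$ be $\pr_{x}$ in the first case and $\pr_{y}$ in the second. If the assertion fails, then bracketing with $\pr_{y}$ shows that $yz$ and $y^{2}z$ lie in $\s$. Write $\eta$ and $\zeta$ for $\pr_{y}$ and $z$ regarded as elements of $\sy_{1}$, and put $N = \zeta\,\pr/\pr\eta$. The letters $a$, $c$, $e$ will denote tensors with constant coefficients. For these, $a \star c = ac$ and $\lie_{y^{p}z}a = -py^{p-1}Na$. For functions $f$ and $g$, there hold $f \star g = fg$ and $\eta \star f = f \star \eta + \ih\,\pr_{y}f$.

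For $f$ a homogeneous polynomial of degree $r \in \{1,2\}$, put $T_{f}a = b_{r}(f, a)$, and put $D = T_{y}$. Invariance of $b_{r}(f, a)$ under $yz$ gives
\begin{align}\label{id1}
[T_{f}, N] = T_{yz(f)}.
\end{align}
Let $f$ be linear. The identity $f \star (y \star c) = (fy)\star c$ gives $b_{2}(f, yc) = (T_{fy} - T_{f}D)c$. Applying $\lie_{y^{2}z}$ to $b_{2}(f, a) = 0$ therefore gives
\begin{align}\label{id2}
z(f)T_{yy} = 2(T_{fy} - T_{f}D)N.
\end{align}
Associativity for the triples $(y, \zeta, c)$ and $(\eta, y, e)$ gives
\begin{align*}
b_{1}(y\zeta, c) = D(\zeta c) - cD\zeta, \qquad b_{1}(\eta, ye) = D(\eta e) + e - \eta De.
\end{align*}
Applying $\lie_{y^{2}z}$ to $b_{1}(\eta, c) = 0$ shows that the sum of these two expressions vanishes when $e = Nc$. That is,
\begin{align}\label{id3}
DN(\eta c) = c\,DN\eta + \eta\,DNc - Nc.
\end{align}

\emph{First case: $z = \pr_{x}$.} By \eqref{id1}, $N$ commutes with $D$ and $T_{yy}$, while $[T_{x}, N] = D$ and $[T_{xy}, N] = T_{yy}$. Also $N^{2}$ vanishes in degree one. Since $DN\eta = ND\eta = 0$, equation \eqref{id3} gives
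\begin{align*}
DN\eta^{2} = -\zeta, \qquad DN\eta^{3} = -3\zeta\eta = -\tfrac{3}{2}N\eta^{2}.
\end{align*}
Let $w = NT_{yy}\eta^{3}$. Equation \eqref{id2} with $f = y$ gives
\begin{align*}
w = T_{yy}N\eta^{3} = D^{2}N\eta^{3} = \tfrac{3}{2}\zeta.
\end{align*}
On the other hand $w = N[T_{xy}, N]\eta^{3} = NT_{xy}N\eta^{3}$, so \eqref{id2} with $f = x$ gives $w = 2w - 2NT_{x}DN\eta^{3}$. Hence
\begin{align*}
w = -3NT_{x}N\eta^{2} = -3(N^{2}T_{x} + ND)\eta^{2} = 3\zeta,
\end{align*}
a contradiction.

\emph{Second case: $z = \pr_{y}$.} By \eqref{id1}, $D\eta^{k} = d_{k}\eta^{k-1}$ for some constants $d_{k}$, and $T_{yy}\eta^{k}$ is a multiple of $\eta^{k-2}$. Put $d = d_{1}$. Equation \eqref{id3} gives $d_{2} = d - \tfrac{1}{2}$ and $d_{3} = d - 1$. Put $R = 2D^{2} - T_{yy}$ and write $R\eta^{k} = r_{k}\eta^{k-2}$. Equation \eqref{id2} with $f = y$ gives
\begin{align}\label{rk}
r_{k} = \tfrac{2k-2}{2k-1}\,d_{k}d_{k-1}, \qquad k = 2, 3.
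\end{align}
From $y^{2}e = y^{2}\star e - 2\ih\, y \star De + \ih^{2}Re$ and associativity there follow
\begin{align*}
b_{2}(y^{2}\eta, c) &= T_{yy}(\eta c) - 2D(cD\eta),\\
b_{2}(\eta, y^{2}e) &= T_{yy}(\eta e) - 2D(\eta De) + \eta Re.
\end{align*}
Applying $\lie_{y^{3}\pr_{y}}$ to $b_{2}(\eta, c) = 0$ shows that their sum vanishes when $e = Nc$. By \eqref{id3} this reads $RN(\eta c) = \eta RNc - 2DNc$. Taking $c = \eta$ and $c = \eta^{2}$ gives $r_{2} = -d$ and $r_{3} = \tfrac{2}{3} - 2d$. Comparison with \eqref{rk} yields
\begin{align*}
\tfrac{2}{3}d(d - \tfrac{1}{2}) = -d, \qquad \tfrac{4}{5}(d-1)(d - \tfrac{1}{2}) = \tfrac{2}{3} - 2d.
\end{align*}
The roots of the first equation are $0$ and $-1$, and neither satisfies the second.
\end{proof}

\begin{proposition}\label{algebra}
Let $b$ be a model product whose stabilizer $H \subset GL(V)$ is reductive. Then $\s_{2} = 0$, and $b$ determines an AHS algebra $\g$ with $H \subset G_{0}$ and $\s_{1}\subset \g_{1}$.
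\end{proposition}

\begin{proof}
The Lie algebra of $H$ is $\h = \s_{0}$, and $\s_{1}\subset \h^{(1)}$. Write $V = \oplus_{i \geq 1} W_{i}$ with each $W_{i}$ irreducible under $\h$, and let $\fl_{i}$ be the image of $\h$ in $\mathfrak{gl}(W_{i})$. Regard $\Gamma \in \h^{(1)}$ as a symmetric bilinear map. Then $\Gamma(W_{i}, W_{j}) \subset W_{i}\cap W_{j}$, so $\h^{(1)}\subset \oplus \fl_{i}^{(1)}$.

Let $\kk$ be an irreducible $\h$-submodule of $\s_{1}$, and suppose its projection $\kk_{i}$ to $\fl_{i}^{(1)}$ is not zero. The space $[W_{i}, \kk] = [W_{i}, \kk_{i}]$ lies in $\h$ and annihilates $\fl_{j}^{(1)}$ for $j \neq i$. By Theorem \ref{kn}(1), $\kk_{i} = [[W_{i}, \kk], \kk] \subset \kk$, so $\kk = \kk_{i}$. By Lemma \ref{nogo}, $\kk_{i}$ contains no field $y^{2}\pr_{x}$. Hence $W_{i}\oplus \fl_{i}\oplus \kk_{i}$ is a simple AHS algebra, and by Theorem \ref{kn}(2) this condition determines $\kk_{i}$ inside $\fl_{i}^{(1)}$.

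Thus $\s_{1} = \oplus_{i \in J}\kk_{i}$ for some set $J$ of indices. The space
\begin{align*}
\g' = [V, [V, \s_{1}]]\oplus [V, \s_{1}]\oplus \s_{1}
\end{align*}
is an AHS algebra on $\oplus_{i \in J}W_{i}$. The sum of the remaining $W_{i}$ is $W_{0} = \{v \in V: [v, \s_{1}] = 0\}$. Both $\g'$ and $W_{0}$ are preserved by $H$. Let $\g$ be the direct sum of $\g'$ and the projective algebra $\mathfrak{sl}(W_{0}\oplus \C)$.

Finally, $\s_{2}\subset \s_{1}^{(1)}$, which is spanned by the fields $y_{i}^{3}\pr_{y_{i}}$ for $i \in J$ with $\dim W_{i} = 1$. For these $i$ the field $y_{i}\pr_{y_{i}}$ lies in $\h$, so $\s_{2}$ is spanned by some of the $y_{i}^{3}\pr_{y_{i}}$. Lemma \ref{nogo} shows that $\s_{2} = 0$.
\end{proof}

\section{Star Products and Cartan Connections}

\subsection{Reduction of the Frame Bundle}\label{lunasection}

Let $X$ be a connected complex manifold with a product as in Theorem \ref{local}. In a chart $\phi$ centered at $0 \in V$, the Taylor expansion of $(B_{1}, B_{2})$ is a sum $\sum_{m \geq 0}F_{m}(\phi)$ with $F_{m}(\phi) \in \B_{m}$. The term $F_{0}$ depends only on the frame $d\phi(0)$, and is the principal symbol of the introduction. Taking the part of weight zero of the axioms shows that its values are model products.

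By hypothesis $F_{0}$ takes values in one fiber, $Y$, of the quotient map $\B_{0}\to \B_{0}/\!/GL(V)$. This fiber contains a unique closed orbit, which lies in the closure of every other orbit in $Y$. A point $b$ of the closed orbit is therefore a model product, and its stabilizer $H$ is reductive.

Choose an $H$-invariant complement in $\B_{0}$ to the tangent space of the orbit at $b$. Let $\nul$ be its null cone, the set of points at which every $H$-invariant polynomial takes the same value as at $0$. Luna's slice theorem, \cite[\S III.1]{Luna}, states that the action map
\begin{align}\label{luna}
GL(V)\times_{H}(b + \nul) \to Y
\end{align}
is an isomorphism. It defines an equivariant morphism $Y \to GL(V)/H$. Consequently $\hb = F_{0}^{-1}(b + \nul)$ is a holomorphic reduction of the frame bundle to $H$. On $\hb$ write
\begin{align*}
F_{0} = b + \delta, \qquad \delta:\hb \to \nul.
\end{align*}
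Let $\g$ be the algebra of Proposition \ref{algebra} and let $\gb = \hb \times_{H}G_{0}$. By Lemma \ref{freedom}, it remains to fix the parameters in $U_{1}$ and $U_{2}$.

\subsection{A Projection Operator}

The coefficients $F_{m}(e_{u})$ depend on $u \in \pb$, and not only on its image in $\gb$. The next lemma removes this dependence. It is analogous to G.~Shimura's projection of nearly holomorphic forms to holomorphic ones, \cite{Shimura}.

For $m \in \{1, 2\}$, consider $G_{0}$-equivariant functions $\Psi:\pb \to U_{m}$ such that $\Psi(u\exp\ga)$ is a polynomial of degree at most $m$ in $\ga$. These are the sections of the bundle associated to a $P$-module
\begin{align*}
E_{m} = \bigoplus_{j = 0}^{m}S^{j}V \otimes U_{m},
\end{align*}
on which $\g_{1}$ acts by differentiation, lowering $j$ by one. The summand $j = 0$ is the submodule $U_{m}$. Write $\Psi^{\mathrm{top}}$ for the component with $j = m$.

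\begin{lemma}\label{projection}
There is a differential operator $\Pi^{\om}:E_{m}\to U_{m}$, depending naturally on the AHS structure, which is the identity on $U_{m}$. If $\om$ is changed as in Lemma \ref{charts}(2), then $\Pi^{\om}\Psi$ changes by $\beta_{m}(q_{m}, \Psi^{\mathrm{top}})$, for a fixed $G_{0}$-equivariant bilinear map $\beta_{m}$.
\end{lemma}

\begin{proof}
Let $U$ be the summand of $U_{m}$ belonging to the ideal $\g^{i}$. On $\oplus_{j}S^{j}V\otimes U$ put
\begin{align*}
\cas = \cas_{i} - \sum_{l \neq i}\cas_{l}, \qquad c = c_{i} - \sum_{l \neq i}c_{l}.
\end{align*}
It is claimed that the value $c(U)$ of $c$ on $U$ is not an eigenvalue of $c$ on $S^{j}V \otimes U$ for $1 \leq j \leq m$.

For $l \neq i$, $c_{l}$ vanishes on $U$. It is positive on each constituent of $S^{p}V_{l}$ for $p \geq 1$, because the highest weights of these are dominant and nonzero. Let $d = \dim V_{i}$, so that $V_{i}$ has weights $\varepsilon_{a} - \varepsilon_{d+1}$. Up to a positive factor,
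\begin{align*}
c_{i}(\mu) = \sum_{a = 1}^{d+1}\mu_{a}(\mu_{a} + d + 2 - 2a).
\end{align*}

If $m = 1$, then $d \geq 2$, and $U$ has highest weight $\varepsilon_{1} - 2\varepsilon_{d} + \varepsilon_{d+1}$, for which $c_{i} = 2d+2$. The constituents of $V_{i}\otimes U$ have highest weights $2\varepsilon_{1} - 2\varepsilon_{d}$, $\varepsilon_{1} - \varepsilon_{d}$, and, if $d \geq 3$, $\varepsilon_{1} + \varepsilon_{2} - 2\varepsilon_{d}$. On these $c_{i}$ equals $4d+4$, $2d$, and $4d$, none of which is $2d+2$. On $V_{l}\otimes U$ with $l \neq i$ there holds $c < c(U)$.

If $m = 2$, then $d = 1$, $U = V_{i}^{-2}$, and $c_{i} = 2k(k+1)$ on $V_{i}^{k}$. Tensoring $U$ with one or two copies of $V_{i}$ lowers $c_{i}$ from $4$ to $0$, and tensoring with $S^{p}V_{l}$ also lowers $c$. So $c < c(U)$ for $j = 1, 2$. The claim is proved.

Define $\Pi^{\om}$ to be the product of the operators $(\cas - c')/(c(U) - c')$, taken over $1 \leq j \leq m$ and over the eigenvalues $c'$ of $c$ on $S^{j}V\otimes U$. By \eqref{casimir}, $\cas - c$ lowers $j$. Hence $\Pi^{\om}$ takes values in $U$ and is the identity there. The direct sum of these operators over $i$ is compatible with the permutations of the ideals by $G_{0}$, so is defined on $E_{m}$.

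By \eqref{casimir}, the change in $\om$ adds to $\cas$ an algebraic operator which is linear in $q_{m}$ and lowers $j$ by $m$. (For $m = 1$, the contribution of $q_{2}$ lowers $j$ by two, so is zero.) In a polynomial in $\cas$, any term containing this operator and another factor which lowers $j$ vanishes. The last assertion follows.
\end{proof}

\subsection{The Cartan Connection of a Star Product}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose first that $X$ is complex, and keep the notation of Section \ref{lunasection}. The map $\Gamma \mapsto \lie_{\Gamma}b$ has kernel $\s_{1}\subset \g_{1}$ in weight one, and is injective in weight two. Since $H$ is reductive, there are $H$-equivariant linear maps $\lambda_{m}:\B_{m}\to U_{m}$ and $\sigma:\B_{1}\to \g_{1}$ such that
\begin{align*}
\lambda_{m}(\lie_{q}b) = q, \qquad \lambda_{1}(\lie_{\ga}b) = 0, \qquad \sigma(\lie_{\ga}b) - \ga \in \s_{1},
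\end{align*}
for all $q \in U_{m}$ and $\ga \in \g_{1}$. Define a quadratic map $\nu:\B_{1}\to U_{2}$ by $\nu(F) = \tfrac{1}{2}\lambda_{2}(\lie_{\sigma(F)}^{2}b)$. Because $\g_{1}$ is abelian, $\lie_{\ga}^{2}b$ depends only on $\ga$ modulo $\s_{1}$. Therefore $\nu(\lie_{\ga}b) = \tfrac{1}{2}\lambda_{2}(\lie_{\ga}^{2}b)$.

Let $(\pb, \om)$ be a normal AHS structure inducing $\gb$ on an open set. For $u \in \pb$ lying over $\hb$ put
\begin{align*}
\Psi_{1}(u) = \lambda_{1}(F_{1}(e_{u})), \qquad \Psi_{2}(u) = \lambda_{2}(F_{2}(e_{u})) - \nu(F_{1}(e_{u})),
\end{align*}
and extend these functions $G_{0}$-equivariantly to $\pb$. By Lemma \ref{charts}(1), $F_{m}(e_{u\exp\ga})$ is a polynomial in $\ga$ of degree at most $m$, whose part of degree $m$ is $\tfrac{1}{m!}\lie_{\ga}^{m}(b + \delta)$. So $\Psi_{m}$ is a section of $E_{m}$, and $\Psi_{m}^{\mathrm{top}}$ is a fixed $H$-equivariant polynomial in $\delta$. By the choice of $\lambda_{1}$ and $\nu$, this polynomial vanishes at $\delta = 0$. Define a section of $U_{m}$ by
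\begin{align*}
f_{m}(\om) = \Pi^{\om}\Psi_{m}.
\end{align*}
It depends only on the isomorphism class of $(\pb, \om)$ over $\gb$.

Now change $\om$ as in Lemma \ref{charts}(2). The $F_{j}(e_{u})$ with $j < m$ are unchanged, and $F_{m}(e_{u})$ increases by $\kappa_{m}\lie_{q_{m}}(b + \delta)$. Thus $\Psi_{m}$ increases by $\kappa_{m}(q_{m} + \lambda_{m}(\lie_{q_{m}}\delta))$, which is a section of $U_{m}$. By Lemma \ref{projection}, $f_{m}$ increases by
\begin{align}\label{variation}
\kappa_{m}q_{m} + \kappa_{m}\lambda_{m}(\lie_{q_{m}}\delta) + \beta_{m}(q_{m}, \Psi_{m}^{\mathrm{top}}) = \kappa_{m}M_{m}(\delta)q_{m}.
\end{align}
Here $M_{m}$ is an $H$-equivariant polynomial with values in $\mathrm{End}(U_{m})$, and $M_{m}(0)$ is the identity. The polynomial $\det M_{m}$ is $H$-invariant and $\delta$ takes values in $\nul$. Hence
\begin{align*}
\det M_{m}(\delta) = 1
\end{align*}
at every point of $\hb$.

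By \eqref{variation} and Lemma \ref{freedom}, there is exactly one $q_{1}$ for which $f_{1}$ becomes zero. After this change there is exactly one section $q_{2}$ of $U_{2}$ for which $f_{2}$ becomes zero, and it does not affect $f_{1}$. So near each point there is a normal AHS structure inducing $\gb$ and satisfying $f_{1} = f_{2} = 0$, and it is unique up to a unique isomorphism over $\gb$. These local structures patch together on $X$. A local automorphism of the product preserves $\hb$ and the equations $f_{m} = 0$, so it preserves the resulting structure.

Suppose now that $X$ is a smooth manifold. Then $F_{0}$ takes real values in a fiber $Y$ of the complexified module. By G.~Kempf's theorem, \cite{Kempf}, there is a real one-parameter subgroup of $GL(V)$ along which a given value of $F_{0}$ tends to a point $b$ of the closed orbit. This $b$ is real, and the complement defining $\nul$ may be chosen real, so \eqref{luna} commutes with conjugation. The real points of $GL(V)/H$ form finitely many $GL(n, \R)$-orbits, each open and closed among them. Since $X$ is connected, the image of $F_{0}$ in $GL(V)/H$ lies in one such orbit. By the choice of $b$, it is the orbit of the base point. This gives a smooth reduction to the group of real points of $H$. The algebra $\g$ and the operators $\Pi^{\om}$ are canonical, so are defined over $\R$, and $\lambda_{m}$ and $\sigma$ may be chosen real. The rest of the argument is unchanged.
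\end{proof}

\subsection{The Star Product of a Cartan Connection}

The construction in the following proposition is that of \cite{CSil}. It is included in order to verify that the relevant weight is not critical, and that the resulting product is minimal.

\begin{proposition}\label{converse}
An AHS structure determines a symmetric minimal graded star product.
\end{proposition}

\begin{proof}
Let $\T \subset S^{k}\g$ be the $G$-submodule generated by $S^{k}V$. It is graded, $\T = \oplus_{j \geq 0}\T_{j}$, where $\T_{j}$ has weight $j - k$ and $\T_{0} = S^{k}V$. By Section \ref{review}, $\T$ is a sum of irreducible $\g$-modules whose highest weight vectors lie in $\T_{0}$.

Put $\cas = \sum\cas_{i}$ and $c = \sum c_{i}$, and work in the summand of $\T$ on which the Casimir element of $\g$ acts by a given scalar $t$. There $c = t$ on $\T_{0}$. Moreover $c < t$ on $\T_{j}$ for $j > 0$, because $|\mu' + \rho| < |\mu + \rho|$ for each weight $\mu' \neq \mu$ of the irreducible module of highest weight $\mu$. Given a section $a$ of the quotient bundle $\T_{0}$, lift it locally to $\T$. Apply the product of the operators $(\cas - c')/(t - c')$, taken over $j > 0$ and over the eigenvalues $c'$ of $c$ on $\T_{j}$. By \eqref{casimir} the result is a lift of $a$ which does not depend on the first one. Summing over $t$ defines $L:\sy_{k}\to \T$. Again by \eqref{casimir}, the component of $La$ in $\T_{j}$ has order at most $j$ in $a$.

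Let $f$ be a local section of a local square root of the canonical bundle, regarded as a function on $\pb$. Define $Q_{0}(a)f$ by evaluating on $La$ the multilinear map
\begin{align*}
(Y_{1}, \dots, Y_{k}) \mapsto \om^{-1}(Y_{1})\cdots \om^{-1}(Y_{k})f.
\end{align*}
For $Z \in \g_{0}\oplus\g_{1}$, the field $\om^{-1}(Z)$ acts on $f$ by a scalar, which is zero if $Z \in \g_{1}$. Also $[\om^{-1}(Z), \om^{-1}(Y)] = \om^{-1}([Z, Y])$. Commuting such fields to the right shows that the multilinear map, restricted to $\T_{j}$, has order at most $k - j$ in $f$. Thus $Q_{0}(a)$ has principal symbol $a$, and $Q_{0}(a)f$ has total order at most $k$ in $a$ and $f$.

The sheaf of differential operators on the square root of the canonical bundle is globally defined and is preserved by transposition. The operator
\begin{align*}
Q(a) = \tfrac{1}{2}\left(Q_{0}(a) + (-1)^{k}Q_{0}(a)^{t}\right)
\end{align*}
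has the same symbol and obeys the same bound on total order. For $a \in \sy_{k}$ and $a' \in \sy_{l}$ define $B_{r}(a, a') \in \sy_{k+l-r}$ by
\begin{align*}
Q(a)Q(a') = \sum_{r \geq 0}Q(B_{r}(a, a')).
\end{align*}
This is a graded star product, and transposition shows that it is symmetric.

Suppose $B_{p}$ has total order at most $p$ for all $p < r$. Then $Q(a)Q(a')f - \sum_{p < r}Q(B_{p}(a, a'))f$ has total order at most $k + l$ in $a$, $a'$, and $f$. Its symbol of order $k+l-r$ in $f$ is $B_{r}(a, a')$, which therefore has total order at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{converse} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. Holomorphic functions on $X$ are constant, so every minimal product has constant type, and Theorem \ref{local} gives (1)$\Rightarrow$(3).
\end{proof}

\subsection{Uniformization}

\begin{proof}[Proof of Theorem \ref{unif}]
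A compact Hermitian symmetric space carries the model AHS structure. A manifold covered by a torus has a flat projective structure. A quotient of a bounded symmetric domain has a flat AHS structure, by the Borel embedding of the domain in its compact dual. So all the manifolds listed have minimal star products, and it remains to prove the converses.

Two results of \cite{BMc} are used. On a manifold with a holomorphic Cartan connection every rational curve is free. If the manifold is compact and connected, and its tangent bundle is ample on some rational curve, then it is the homogeneous model. The second of these, with Theorem \ref{main}, proves (1).

Next suppose that $X$ has an AHS structure and a K\"ahler--Einstein metric. It is claimed that the metric is locally symmetric. The argument is of the type used in \cite{KO}. By the Bochner principle, \cite{Kobayashi}, a holomorphic tensor with equally many covariant and contravariant indices is parallel. This applies to the inverse $\iota:T^{\ast}X \to \g_{1}\subset S^{2}(T^{\ast}X)\otimes TX$ of the trace. Hence it applies also to the projection $\pi = 1 - \iota\circ \mathrm{tr}$, whose kernel is $\g_{1}$.

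The torsion-free parts of the local holomorphic connections $A$ differ from one another by sections of $\g_{1}$. Subtracting them from the Levi-Civita connection and applying $\pi$ therefore gives a global smooth tensor. Its $\bar{\pr}$ is $\pi R$, where the curvature $R$ is viewed as a $(0,1)$-form with values in $S^{2}(T^{\ast}X)\otimes TX$. The Bianchi identity and the Einstein condition give $\bar{\pr}^{\ast}R = 0$. So $\pi R$ is both $\bar{\pr}$-exact and coclosed, and it vanishes. Thus $R = \iota(\mathrm{tr}\,R)$. Since $\mathrm{tr}\,R$ is the Ricci curvature, $R$ is parallel.

In case (2), Yau's theorem provides a Ricci-flat K\"ahler metric. By the last formula it is flat, so $X$ is finitely covered by a torus.

In case (3), it is shown first that every graded star product is minimal. If $B_{r}$ had total order $m > r$ on some $\sy_{k}\times \sy_{l}$, its symbol would give a nonzero section of $(TX)^{\otimes p}\otimes (T^{\ast}X)^{\otimes q}$ with $p - q = m - r > 0$. The canonical model $X'$ of $X$ exists by \cite{BCHM}, and off a set of codimension at least two it is isomorphic to an open subset of $X$. By \cite{Guenancia}, the tangent sheaf of a projective variety with log canonical singularities and ample canonical class is polystable with respect to that class. So the corresponding reflexive tensor sheaf on $X'$ is semistable of negative slope. It has no nonzero sections, a contradiction.

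By Theorem \ref{main}, $X$ has an AHS structure. Its rational curves are free and it is not uniruled, so it has none. Then $K_{X}$ is nef by Mori's theorem, and $X \to X'$ is a morphism by the base point free theorem. The exceptional locus of this morphism is covered by rational curves, \cite{Kawamata}, so is empty, and $K_{X}$ is ample. The Aubin--Yau theorem gives a K\"ahler--Einstein metric of negative Ricci curvature. It is locally symmetric by the claim above, so the universal cover of $X$ is a bounded symmetric domain.
\end{proof}

\end{document}
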